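\documentclass{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb,fullpage,enumitem,hyperref}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\TwoSAT}{\mathsf{TwoSAT}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\sg}{\mathfrak{S}}
\newcommand{\Sc}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}

\title{Inhomogeneous random 2-SAT at and around the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hladk\'y and Savick\'y associated a random 2-SAT formula with a kernel $W$. Under integrability and compactness assumptions, they showed that it is asymptotically almost surely satisfiable if a spectral parameter $\rho^*(W)$ is below~$1$, and unsatisfiable if it is above~$1$.

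We settle the case $\rho^*(W)=1$ for all bounded kernels. The probability of satisfiability for the kernel $(1+tn^{-1/3})W$ converges for every real $t$, and the limit is a finite product of rescaled copies of one universal function. To our knowledge, the existence of the limit is new even for homogeneous random 2-SAT. We also prove the subcritical statement for all $W\in L^2$, where the exponent~$2$ is optimal, and the supercritical statement with an exponential bound and no integrability assumption.
\end{abstract}

\tableofcontents

\section{Introduction}

In \emph{random 2-SAT}, each clause on two of the variables $v_1,\ldots,v_n$ is included independently with probability $\alpha/(2n)$. Chv\'atal and Reed~\cite{CR} and Goerdt~\cite{Go} located the satisfiability threshold at $\alpha=1$. Bollob\'as, Borgs, Chayes, Kim and Wilson~\cite{BBCKW} found the width of the transition. They proved that for $\alpha=1+tn^{-1/3}$, with $|t|$ a sufficiently large constant and $n$ large, the probability of satisfiability is
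\begin{equation}\label{eq:BBCKW}
1-\Theta(|t|^{-3})\quad\text{if $t<0$,}\qquad\text{and}\qquad \exp(-\Theta(t^3))\quad\text{if $t>0$.}
\end{equation}
These bounds do not show that the probability converges for a fixed $t$. Dovgal, de Panafieu and Ravelomanana~\cite{DPR} enumerated satisfiable formulae exactly and used this for a non-rigorous numerical prediction of a limit curve, with value $0.9062\ldots$ at $t=0$. We know of no earlier proof that the limit exists.

The threshold has also been located in several non-uniform models, with prescribed literal degrees~\cite{CFS}, sign-dependent clause probabilities~\cite{MS}, or weighted variables~\cite{FR}. The work closest to ours is that of Hladk\'y and Savick\'y~\cite{HS}, who treated a general kernel model. We strengthen both parts of their main theorem and add a third part, which describes the critical window.

\subsection{The model $\TwoSAT(n,W)$}
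The model and the parameter $\rho^*$ are taken from~\cite{HS}. Let $\lambda$ be a Borel probability measure on a Polish space $\Lambda$, and let $\mu^{+-}$ be the uniform probability measure on $\sg=\{+,-\}$. Put $\K=\Lambda\times\sg$ and $\kappa=\lambda\times\mu^{+-}$. The map $\neg:\K\to\K$ reverses the sign. For functions $g,h$ we write $\bar g(x)=g(\neg x)$ and $(g\otimes h)(x,y)=g(x)h(y)$. A \emph{kernel} is a symmetric measurable function $W:\K^2\to[0,\infty)$. A \emph{graphon} is a bounded kernel.

To generate $\TwoSAT(n,W)$, draw $x_1,\ldots,x_n$ independently from $\lambda$. The literals $v_i$ and $\neg v_i$ receive the \emph{types} $(x_i,+)$ and $(x_i,-)$. A literal used as an argument of a function on the type space stands for its type. Each clause $\{a,b\}$ on two distinct variables is then included independently with probability $\min\{1,W(a,b)/(2n)\}$. Changing $W$ on a nullset does not affect the model. We abbreviate `asymptotically almost surely' to `a.a.s.'

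\subsection{The statement of the result}

\begin{defi}[contradictory component]
Put $\overrightarrow W(x,y)=W(\neg x,y)$. A set $X\subseteq\K$ of positive measure is \emph{strongly connected} if $\int_{A\times B}\overrightarrow W>0$ whenever $X=A\sqcup B$ and both parts have positive measure. A \emph{strong component} is a strongly connected set which is maximal modulo nullsets. It is \emph{contradictory} if $\kappa(X\cap\neg X)>0$.
\end{defi}

There are at most countably many contradictory components $\Omega_i$, $i\in I^*$. They can be chosen pairwise disjoint and with $\Omega_i=\neg\Omega_i$, see \cite[Theorem~1.4 and Proposition~1.12]{HS}.

\begin{defi}[critical component]\label{def:crit}
Suppose that $W\in L^2(\K^2)$. For $i\in I^*$, let $\rho_i$ be the spectral radius of the operator $g\mapsto\int_{\Omega_i}\overrightarrow W(\cdot,y)g(y)\dd\kappa(y)$ on $L^2(\Omega_i,\kappa)$. Let $\rho^*(W)=\sup_{i\in I^*}\rho_i$, where $\sup\emptyset=0$. We call $\Omega_i$ \emph{critical} if $\rho_i=1$, and write $I^{\mathrm c}$ for the set of such $i$. If $i\in I^{\mathrm c}$ and $W$ is bounded on $\Omega_i^2$, let $f_i$ be a positive eigenfunction for the eigenvalue $1$, and put
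\[
\gamma_i=\frac{\int_{\Omega_i}f_i^2\bar f_i\dd\kappa}{\big(\int_{\Omega_i}f_i\bar f_i\dd\kappa\big)^{3/2}}\;.
\]
\end{defi}

The function $f_i$ is bounded and unique up to a multiple (Section~\ref{ssec:spectral}), so $\gamma_i\in(0,\infty)$ is well defined. The spectral radius is at most the Hilbert--Schmidt norm, and hence
\begin{equation}\label{eq:HS}
\textstyle\sum_{i\in I^*}\rho_i^2\le\|W\|_2^2\;.
\end{equation}
In particular, $I^{\mathrm c}$ is finite.

Theorem~1.9 of~\cite{HS} gives a.a.s.\ satisfiability if $W\in L^3$ and $\rho^*(W)<1$. It gives a.a.s.\ unsatisfiability if $W\in L^1$, the operator $\overrightarrow W$ is compact on some $L^p$, and the $L^p$-version of $\rho^*(W)$ exceeds~$1$. We prove the following.

\begin{thm}\label{thm:main}
There is a continuous nonincreasing function $\Sc:\mathbb R\to(0,1)$, tending to $1$ at $-\infty$ and to $0$ at $+\infty$, such that the following holds for every kernel $W$.
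\begin{enumerate}[label=(\roman*)]
\item\label{en:sub} If $W\in L^2(\K^2)$ and $\rho^*(W)<1$, then $\TwoSAT(n,W)$ is a.a.s.\ satisfiable.
\item\label{en:super} If $\rho^*(V)>1$ for some graphon $V\le W$, then there is $c>0$ such that for all large $n$, the formula $\TwoSAT(n,W)$ is satisfiable with probability at most $e^{-cn}$.
\item\label{en:crit} Suppose that $W\in L^2(\K^2)$, that $\rho^*(W)=1$, and that $W$ is bounded on $\Omega_i^2$ for each $i\in I^{\mathrm c}$. Then for every $t\in\mathbb R$,
\[
\lim_{n\to\infty}\Prob\big[\TwoSAT\big(n,(1+tn^{-1/3})W\big)\text{ is satisfiable}\big]=\prod_{i\in I^{\mathrm c}}\Sc\big(\gamma_i^{-2/3}\,t\big)\;.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Part~\ref{en:sub} was conjectured in \cite[Remark~1.10]{HS}. The bound in Part~\ref{en:super} was conjectured for graphons in \cite[Section~7.2]{HS}. The hypothesis of Part~\ref{en:super} follows from the supercritical hypothesis of~\cite{HS}, by Proposition~3.9 there. Part~\ref{en:crit} answers the questions of \cite[Section~7.1]{HS}. For every graphon with $\rho^*(W)=1$, the window has width of order $n^{-1/3}$, and the probability of satisfiability of $\TwoSAT(n,W)$ tends to $\Sc(0)^{|I^{\mathrm c}|}\in(0,1)$.
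\end{rem}

As an example, let $\Lambda$ be a single point, with $W(+,+)=a>0$, $W(-,-)=b>0$ and $W(+,-)=c$. This is the model of~\cite{MS}. It is critical when $c+\sqrt{ab}=2$, and then $\gamma=\frac12\big((a/b)^{1/4}+(b/a)^{1/4}\big)$.

The exponent in Part~\ref{en:sub} cannot be lowered, even if compactness is assumed.

\begin{prop}\label{prop:example}
For every $\eps>0$ there is a kernel $W\in\bigcap_{1\le p<2}L^p(\K^2)$ such that $\overrightarrow W$ is compact with spectral radius $\eps$ on every $L^q(\K)$, $1\le q<\infty$, and yet $\TwoSAT(n,W)$ is a.a.s.\ unsatisfiable.
\end{prop}

The three parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:sub}, \ref{sec:super} and~\ref{sec:crit}, and Proposition~\ref{prop:example} in Section~\ref{sec:example}.

\section{Satisfiability and the implication digraph}

The \emph{implication digraph} of a 2-CNF formula has the literals as vertices. Each clause $\{\neg a,b\}$ contributes the arcs $a\to b$ and $\neg b\to\neg a$. We write $a\leadsto b$ if there is a directed walk, possibly of length zero, from $a$ to $b$. Thus $a\leadsto\neg b$ is equivalent to $b\leadsto\neg a$. It is classical that a formula is unsatisfiable exactly when $v\leadsto\neg v\leadsto v$ for some variable $v$. We need three more facts.

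\begin{lem}\label{lem:unit}
Let $F$ be satisfiable and let $S$ be a list of literals. No satisfying assignment of $F$ makes all of $S$ true if and only if $a\leadsto\neg b$ for some $a,b\in S$, possibly equal.
\end{lem}
\begin{proof}
Such a walk is clearly an obstruction. If there is none, then the set of literals reachable from $S$ contains no complementary pair. Making these literals true satisfies every clause which involves one of their variables. Set the other variables according to any satisfying assignment.
\end{proof}

\begin{prop}[\cite{CR}, in the form of {\cite[Proposition~2.2]{HS}}]\label{prop:bicycle}
The implication digraph of an unsatisfiable formula contains a \emph{bicycle}, that is, a walk $\neg u_a\to u_1\to\cdots\to u_k\to\neg u_b$, where $u_1,\ldots,u_k$ lie on distinct variables, $2\le a\le k$ and $1\le b\le k-1$.
\end{prop}

The next lemma is essentially \cite[Lemma~4.2]{HS}. We include a short proof.

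\begin{lem}\label{lem:confined}
Almost surely, $\TwoSAT(n,W)$ is satisfiable if and only if, for each $i\in I^*$, its restriction to the variables with types in $\Omega_i$ is satisfiable.
\end{lem}
\begin{proof}
Call $A\subseteq\K$ \emph{closed} if $\int_{A\times(\K\setminus A)}\overrightarrow W=0$. Take closed sets $A_1,A_2,\ldots$ which are dense, in measure, among all closed sets. Put $h=\sum_j3^{-j}\one_{A_j}$. Then $h(x)\le h(y)$ for almost all $(x,y)$ with $\overrightarrow W(x,y)>0$.

Suppose that $X=\{h=r\}$ has positive measure. By density, no closed set splits $X$ into two parts of positive measure. If $X=A\sqcup B$ and $\int_{A\times B}\overrightarrow W=0$, then $A\cup\{h>r\}$ is closed, so $A$ or $B$ is null. Hence $X$ is strongly connected. No $A_j$ splits a strongly connected set, so $X$ is a strong component.

Almost surely, $h$ is nondecreasing along all arcs, and hence constant on closed walks. The two ends of an arc have independent types, so almost surely this constant is an atom of the distribution of $h$. Thus a closed walk through $v$ and $\neg v$ stays in one strong component, which almost surely is contradictory.
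\end{proof}

\subsection{A Poisson modification of $\TwoSAT(n,W)$}
Exchanging the names of $v_i$ and $\neg v_i$ does not affect satisfiability. So, as in~\cite{HS}, we may assume that the types of $v_1,\ldots,v_n$ are drawn independently from $\kappa$.

A \emph{system} $(\Omega,\mu,\Gamma)$ consists of a standard Borel space $\Omega$ with a measurable involution $\neg$, a finite $\neg$-invariant measure $\mu$, and a bounded measurable function $\Gamma:\Omega^2\to[0,\infty)$ with $\Gamma(x,y)=\Gamma(\neg y,\neg x)$. Its operator is $Tg=\int\Gamma(\cdot,y)g(y)\dd\mu(y)$, and $\Gamma^k$ denotes the kernel of $T^k$.

For real $n>0$, the random formula $\Phi=\Phi(n,\mu,\Gamma)$ is defined as follows. Its variables are the points of a Poisson process of intensity $n\mu$. The two literals of a variable at $x$ have types $x$ and $\neg x$. Each clause $\{\neg a,b\}$ on distinct variables is present independently with probability $1-\exp(-\Gamma(a,b)/(2n))$.

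We write $\Phi^{x_1\ldots x_k}$ for the formula generated in the same way after $k$ new variables are placed at $x_1,\ldots,x_k$. These variables are called \emph{added}, and the others \emph{ordinary}. The positive literal of the $i$-th added variable is also denoted by $x_i$.

\subsection{Basic idea behind the proof of the main theorem}
This subsection is informal and concerns Part~\ref{en:crit}. We never compute the probability of satisfiability. Instead, we gradually replace the variables of the given model by homogeneous ones, keeping the principal eigenfunction $f$ fixed.

The chance that a new variable of type $x$ destroys satisfiability has two relevant terms. One is $\alpha f\bar f$ with $\alpha=O(n^{-2/3})$. The other is $\frac12\beta(f^2\bar f+f\bar f^2)$ with $\beta=O(n^{-1})$. The numbers $\alpha$ and $\beta$ are unknown, but they satisfy an explicit linear relation up to an error $O(n^{-4/3})$. This lets us tune the spectral radius during the replacement so that the two terms cancel. Replacing $O(n)$ variables then changes the probability by $O(n^{-1/3})$.

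The homogeneous model at the end may have any size between $n$ and $2n$. If we also start from the homogeneous model, we obtain the Cauchy criterion, and so the limit exists.

\subsection{Comparison to previous work}
Replacement with matching moments is Lindeberg's method, see~\cite{Ch}. Studying the effect of one new variable is the cavity method, see~\cite{ASS}. Our cancellation is analogous to the one used by Lee and Schnelli~\cite{LS} at the spectral edge of deformed Wigner matrices. For undirected inhomogeneous random graphs~\cite{BJR}, universality in the critical window, with a scale set by a third moment, is known by other methods, see for example~\cite{BHL,HuSun}.

For Part~\ref{en:sub} we count bicycles, as in~\cite{CR,HS}, but we truncate after conditioning on the types of the two branch variables. Part~\ref{en:super} combines a branching process exploration, as in~\cite{MS}, with sprinkling. For constant kernels the exponential bound is known, see~\cite{BBCKW}.

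\section{Preliminaries}

\subsection{Poisson processes}
The Mecke formula \cite[Theorem~4.4]{LP} takes the following form. If $G$ is bounded or nonnegative, and does not depend on which literal of a variable is called positive, then
\begin{equation}\label{eq:Mecke}
\E\sum_{a_1,\ldots,a_k}G(\Phi,a_1,\ldots,a_k)=(2n)^k\int\E\, G(\Phi^{x_1\ldots x_k},x_1,\ldots,x_k)\dd\mu^k\;.
\end{equation}
The sum runs over literals on distinct ordinary variables. The same holds if some added variables are already present.

Call an event \emph{increasing} if it is preserved by inserting ordinary variables and clauses, and \emph{decreasing} if its complement is increasing. The \emph{Harris inequality} states that $\Prob[\mathcal A\cap\mathcal B]\le\Prob[\mathcal A]\Prob[\mathcal B]$ for increasing $\mathcal A$ and decreasing $\mathcal B$. To obtain it for $\Phi$, first apply the inequality for product measures conditionally on the variables. The two conditional probabilities are monotone functions of the Poisson process, and \cite[Theorem~20.4]{LP} applies to them.

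Finally, let $\mu_s$ be a linear combination of two fixed $\neg$-invariant measures with nonnegative coefficients which are smooth in $s$. Write $\Phi_s=\Phi(n,\mu_s,\Gamma)$, and use a dot for $\mathsf d/\mathsf ds$. Then
\begin{equation}\label{eq:Russo}
\frac{\mathsf d}{\mathsf ds}\Prob[\Phi_s\text{ is satisfiable}]=-n\int H_s\dd\dot\mu_s\;,\qquad H_s(x):=\Prob[\Phi_s\text{ is satisfiable and }\Phi_s^x\text{ is not}]\;.
\end{equation}
This follows by differentiating $e^{-n\mu_s(\Omega)}\sum_k\frac{n^k}{k!}\int\sigma_k\dd\mu_s^k$ term by term, where $\sigma_k$ is the probability of satisfiability for $k$ variables of given types.

\subsection{Spectral theory}\label{ssec:spectral}
We use the Jentzsch--Perron theorem \cite[Chapter~V, Sections~5 and~6]{Sch}. It concerns a compact integral operator on $L^2$ whose kernel is nonnegative and strongly connected. The spectral radius of such an operator is a positive eigenvalue with an almost everywhere positive eigenfunction, and all eigenvalues of maximum modulus are algebraically simple.

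Below, $\|\cdot\|$ is the supremum norm on bounded measurable functions, or the corresponding operator norm.

\begin{lem}\label{lem:spectral}
Suppose that $(\Omega,\nu,\Gamma)$ is a strongly connected system with spectral radius $1$. There is a bounded function $f\ge0$, positive almost everywhere, with $Tf=f$ everywhere and $\int f\bar f\dd\nu=1$. Let $D$ be the operator with kernel $\Delta=\Gamma-f\otimes\bar f$. Then:
\begin{enumerate}[label=(\alph*)]
\item $Df=0$, and $\int\bar f\,Dg\dd\nu=0$ for all bounded $g$;
\item $\sup_k\|D^k\|<\infty$;
\item for some $z_0>1$, we have $\sup_{0\le z\le z_0}\|(I-zD)^{-1}\|<\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Take the positive eigenfunction, replace it by its image under $T$, which is bounded, and normalize. Since $\Gamma(x,y)=\Gamma(\neg y,\neg x)$, the function $\bar f$ is a left eigenfunction. So $f\otimes\bar f$ is the kernel of the spectral projection for the eigenvalue $1$, and (a) follows.

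On $L^2$, the operator $D$ is compact. Its spectrum lies in the closed unit disc and avoids $1$, and its eigenvalues of modulus $1$ are algebraically simple. This gives (b) and (c) on $L^2$. They transfer to the supremum norm, because $D$ is bounded from $L^2$ to the bounded functions, $D^k=DD^{k-1}$, and $(I-zD)^{-1}=I+zD(I-zD)^{-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}\ref{en:sub}}\label{sec:sub}
By Lemma~\ref{lem:confined}, we may assume that $W$ vanishes outside $\bigcup_{i\in I^*}\Omega_i^2$. Let $T$ be the operator on $L^2(\K)$ with kernel $U=\overrightarrow W$. It is compact and block diagonal, so each nonzero point of its spectrum is an eigenvalue of a block. Hence its spectral radius is less than $1$, and $C:=\sum_{k\ge0}\|T^k\|_{2\to2}<\infty$ by Gelfand's formula.

Put $d(x)=\|W(x,\cdot)\|_2+\|W(\neg x,\cdot)\|_2$, so that $d\in L^2(\K)$. For $k\ge2$ we have $U^k(x,y)=\langle U(x,\cdot),T^{k-2}U(\cdot,y)\rangle$. Therefore
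\begin{equation}\label{eq:paths}
\sum_{k\ge2}U^k(x,y)\le C\,d(x)d(y)\;.
\end{equation}
Define $G\in L^2(\K^2)$ and two truncated functions by
\begin{gather*}
G(x,y)=W(x,y)+W(\neg x,y)+W(x,\neg y)+W(\neg x,\neg y)+C\,d(x)d(y)\;,\\
g_n=\min\{1,G/n\}\;,\qquad h_n=\min\{1,Cd^2/n\}\;.
\end{gather*}

Cut a bicycle at $u_a$ and $u_b$. This gives two pieces if $a=b$, and three otherwise. The pieces have disjoint sets of inner variables, and all their clauses are distinct. A piece is a \emph{loop} if its ends lie on the same variable, and a \emph{link} otherwise. Loops have length at least $2$. We get two loops if $a=b$, three links if $a>b$, and a link together with a loop at each of $u_a,u_b$ if $a<b$.

Fix the literals $u_a,u_b$ and condition on their types $x,y$. The expected number of walks of length $k$ between given ends of types $x',y'$, through distinct further variables, is at most $U^k(x',y')/(2n)$. Give each link the weight $G(x,y)/n$, and each loop the weight $Cd(x)^2/n$ or $Cd(y)^2/n$, according to its position. By~\eqref{eq:paths}, for every subfamily of the pieces, the expected number of its disjoint realizations, of any lengths, is at most the product of its weights. We apply Markov's inequality to the subfamily of pieces of weight less than $1$. With Proposition~\ref{prop:bicycle}, the probability of unsatisfiability is at most
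\[
2n\int h_n^2+4n^2\iint\big(g_n(x,y)^3+h_n(x)g_n(x,y)h_n(y)\big)\le 2\int nh_n^2+8\iint n^2g_n^3\;.
\]
Here we used $h_n(x)h_n(y)\le g_n(x,y)^2$. The last two integrands tend to $0$ almost everywhere, and they are dominated by the integrable functions $Cd^2$ and $G^2$. Dominated convergence completes the proof.\qed

\section{Proof of Theorem~\ref{thm:main}\ref{en:super}}\label{sec:super}
Choose a contradictory component $\Omega$ of $\overrightarrow V$ with spectral radius $\rho>1$. By monotonicity, we may assume that $W=V\one_{\Omega^2}$. Put $\Gamma=\overrightarrow W$ and $M=\max\{1,\|\Gamma\|\}$. Apply Lemma~\ref{lem:spectral} to $(\Omega,\kappa,\Gamma/\rho)$, and extend $f$ and $\Delta$ by zero. Then
\begin{equation}\label{eq:powers}
\rho^{-j}\Gamma^j=f\otimes\bar f+\Delta^j=O(1)\qquad\text{uniformly for $j\ge1$.}
\end{equation}

Fix $\eta>0$ with $\theta:=(1-4\eta)\rho>1$. We use three groups of variables: $\lfloor\eta n\rfloor$ \emph{roots}, a \emph{reserve} of size $\lfloor\eta n\rfloor$, and a \emph{pool} whose size is Poisson with mean $(1-3\eta)n$. The types are independent with law $\kappa$, and a clause $\{\neg a,b\}$ has probability $\Gamma(a,b)/(2n)$. An event is \emph{overwhelming} if it fails with probability at most $e^{-cn}$ for some $c>0$ and all large $n$. It is overwhelming that there are at most $n$ variables in total. So it suffices to show that unsatisfiability of this formula is overwhelming.

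\begin{lem}\label{lem:roots}
There is $\xi>0$ such that for every $\eps>0$ the following event, which does not involve the reserve, is overwhelming. There are at most $\eps n$ roots such that for every assignment to them, some set $S$ of literals on distinct pool variables, with $\sum_{a\in S}f(a)\ge\xi n$, is reachable from the true root literals.
\end{lem}

\begin{lem}\label{lem:sprinkle}
For every $\xi>0$ there is $c>0$ such that the following holds for large $n$. Fix a set $S$ of at most $n$ literals outside the reserve, together with their types, such that $\sum_{a\in S}f(a)\ge\xi n$. With probability at least $1-e^{-cn}$, the clauses meeting the reserve contain a walk from $S$ to $\neg S$.
\end{lem}

\subsection{Lemmas~\ref{lem:roots} and~\ref{lem:sprinkle} imply Theorem~\ref{thm:main}\ref{en:super}}
Take $\xi$ from Lemma~\ref{lem:roots}, then $c$ from Lemma~\ref{lem:sprinkle}, and put $\eps=c/2$. Expose the formula outside the reserve. By a union bound, except with probability $2^{\eps n}e^{-cn}$, every assignment to the chosen roots forces a contradiction.\qed

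\subsection{Proof of Lemma~\ref{lem:roots}}
To \emph{query} a literal $a$ outside the pool, we reveal all arcs from $a$ into the pool, and remove the variables which they hit. By the marking theorem, after $q$ queries of distinct literals the pool is conditionally a Poisson process of intensity at least $(1-3\eta)(1-M/n)^qn\kappa$. Consider one of the first $\eta n/M$ queries. The types of the pool literals $b$ with $a\to b$ and $a\not\to\neg b$ form a Poisson process of intensity at least $(1-4\eta)\Gamma(a,\cdot)\kappa$. Thin it to exactly this intensity, and call the remaining literals the children of $a$. In this way, the first $\eta n/M$ queries generate independent multitype branching processes on disjoint sets of variables.

In such a process started at type $x$, let $Z_r$ be the sum of $f$ over generation $r$. Given the past, $Z_{r+1}$ has mean $\theta Z_r$ and variance at most $\|f\|\theta Z_r$. Hence $\E Z_r=\theta^rf(x)$ and $\E Z_r^2=O(\theta^{2r})$. By~\eqref{eq:powers}, generations $0,\ldots,r$ have expected total size $O(\theta^r)$.

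Call a root $v$ \emph{good} if the processes started at $v$ and at $\neg v$ both satisfy $Z_r\ge c_0\theta^r$ and both have at most $K\theta^r$ individuals up to generation $r$. The function $\min\{f,\bar f\}$ is positive on a set of positive measure. So, by the Paley--Zygmund and Markov inequalities, there are $c_0>0$ and $K\ge1$, independent of $r$, such that a root is good with probability at least $c_0$.

Explore $k=\lfloor\eta n/(2MK\theta^r)\rfloor$ roots, spending at most $K\theta^r$ queries on each process. By Chernoff's bound, it is overwhelming that at least $c_0k/2$ of them are good. Given an assignment, let $S$ be the union of the $r$-th generations below the true literals of the good roots. For large $n$ we have $\sum_Sf\ge c_0^2k\theta^r/2\ge\xi n$, where $\xi=c_0^2\eta/(8MK)$ does not depend on $r$. Choose $r$ so large that $k\le\eps n$.\qed

\subsection{Proof of Lemma~\ref{lem:sprinkle}}
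By Lemma~\ref{lem:spectral}, the sum $\sum_{j=3}^{J+2}\Delta^j(\cdot,y)=(I-D)^{-1}(D^2-D^{J+2})\Delta(\cdot,y)$ is bounded uniformly in $J$ and $y$. Thus~\eqref{eq:powers} gives
\[
\frac1J\sum_{j=3}^{J+2}\rho^{-j}\sum_{a,b\in S}\Gamma^j(a,\neg b)\ge\xi^2n^2-O(n^2/J)\;.
\]
For a suitable $J=J(\xi)$, there is therefore $j\in[3,J+2]$ with $\sum_{a,b\in S}\Gamma^j(a,\neg b)\ge\xi^2n^2/2$.

Split the reserve into layers $L_1,\ldots,L_{j-1}$ of almost equal sizes. Put $S_0=S$, and let $S_i$ consist of the literals of $L_i$ which receive an arc from $S_{i-1}$. For $0\le i<j$, put
\[
\psi_i(y)=\frac1n\sum_{b\in S}\Gamma^{j-i}(y,\neg b)\;,\qquad X_i=\sum_{a\in S_i}\psi_i(a)\;.
\]
Then $\psi_i\le M^{J+2}$ and $X_0\ge\xi^2n/2$.

Expose the layers in order. A literal of type $y$ in $L_i$ joins $S_i$ with probability at least $1-e^{-w}\ge w/(1+M)$, where $w=\sum_{a\in S_{i-1}}\Gamma(a,y)/(2n)\le M$. Since $T\psi_i=\psi_{i-1}$, the conditional mean of $X_i$ is at least $|L_i|X_{i-1}/((1+M)n)$. The variables of $L_i$ make independent bounded contributions to $X_i$. So, by $j-1$ applications of Hoeffding's inequality, $X_{j-1}\ge c_1n$ is overwhelming for some $c_1>0$. None of the constants depends on $S$.

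As $j\ge3$, the clauses between $L_{j-1}$ and the variables of $S$ are still unexposed. The probability that they give no arc from $S_{j-1}$ to $\neg S$ is at most $\exp(-X_{j-1}/2)$.\qed

\section{Proof of Theorem~\ref{thm:main}\ref{en:crit}}\label{sec:crit}
Let $(\Omega,\nu,\Gamma)$ be a strongly connected system with spectral radius $1$. Take $f$ from Lemma~\ref{lem:spectral}, and put
\[
\gamma=\int f^2\bar f\dd\nu\;,\qquad p_\Gamma(n,t)=\Prob\big[\Phi\big(n,(1+tn^{-1/3})\nu,\Gamma\big)\text{ is satisfiable}\big]\;.
\]
For the homogeneous system $(\sg,\mu^{+-},1)$, which has $\gamma=1$, we write $p(n,t)$.

\begin{prop}\label{prop:compare}
Uniformly for $t$ in a bounded interval and for large real numbers $n\le n'\le2n$, we have
\[
p_\Gamma(n,t)=p\big(n',\gamma^{-2/3}t\big)+O(n^{-1/3})\qquad\text{and}\qquad\frac{\partial}{\partial t}p_\Gamma(n,t)=O(1)\;.
\]
\end{prop}

\subsection{Proposition~\ref{prop:compare} implies Theorem~\ref{thm:main}\ref{en:crit}}
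For the homogeneous system, the proposition gives $p(n,t)-p(n',t)=O(n^{-1/3})$ when $n\le n'\le2n$. Summing over dyadic scales extends this to all $n'\ge n$. Hence
\[
\Sc(t):=\lim_{n\to\infty}p(n,t)
\]
exists. It is nonincreasing, and it is continuous by the bound on the derivative. For a general system we get $p_\Gamma(n,t)\to\Sc(\gamma^{-2/3}t)$.

Now let $W$ be as in the theorem. By~\eqref{eq:HS}, we have $\sup_{i\in I^*\setminus I^{\mathrm c}}\rho_i<1$. By Part~\ref{en:sub}, the noncritical contradictory components are a.a.s.\ all satisfiable, even after $W$ is multiplied by a constant slightly larger than $1$. So, by Lemma~\ref{lem:confined}, we may assume that $W$ vanishes outside $\bigcup_{i\in I^{\mathrm c}}\Omega_i^2$. In particular, $W$ is bounded. Distinct components are independent in the Poisson model, and thus
\[
q(n,t):=\Prob\big[\Phi\big(n,(1+tn^{-1/3})\kappa,\overrightarrow W\big)\text{ is satisfiable}\big]\longrightarrow\prod_{i\in I^{\mathrm c}}\Sc(\gamma_i^{-2/3}t)\;.
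\]

To return to the original model, fix $\eps>0$ and put $n_\pm=n/(1+(t\pm\eps)n^{-1/3})$. For large $n$,
\[
1-e^{-W/(2n_-)}\le\frac{(1+tn^{-1/3})W}{2n}\le1-e^{-W/(2n_+)}\;.
\]
The number of variables of the formula defining $q(n_\pm,t\pm2\eps)$ is Poisson with mean $n\pm(\eps+o(1))n^{2/3}$. It is a.a.s.\ at least $n$ for the upper sign, and at most $n$ for the lower sign. Hence the probability in the theorem lies between $q(n_+,t+2\eps)-o(1)$ and $q(n_-,t-2\eps)+o(1)$. Letting $n\to\infty$ and then $\eps\to0$ proves the limit formula.

Finally, take $W\equiv1$. Then~\eqref{eq:BBCKW} gives the limits of $\Sc$ at $\pm\infty$ and, together with monotonicity, shows that $0<\Sc<1$.\qed

\subsection{Proof of Proposition~\ref{prop:compare}}

\subsubsection{Setup for the interpolation}
Put $\delta=n^{-1/3}$, $R=\lfloor n^{1/3}\rfloor$ and $\omega=\sqrt{n/n'}$. We work on the type space $\Omega\sqcup\sg$. Extend $f$ by the value $\omega$ on $\sg$, extend $\Delta$ and $D$ by zero, and extend $\Gamma$ by the formula $\Gamma=f\otimes\bar f+\Delta$. For $s\in[0,1]$, define
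\[
\gamma_s=(1-s)\gamma+s\omega\;,\qquad\rho_s=1+t\delta\,(\gamma_s/\gamma)^{2/3}\;,\qquad\mu_s=\rho_s\big((1-s)\nu+s\omega^{-2}\mu^{+-}\big)\;,
\]
and let $\Phi_s=\Phi(n,\mu_s,\Gamma)$.

The formula $\Phi_0$ is satisfiable with probability $p_\Gamma(n,t)$. The formula $\Phi_1$ has $\rho_1n'$ variables on average, where $\rho_1=1+\gamma^{-2/3}t\,(n')^{-1/3}$, and its clauses have probability $1-e^{-1/(2n')}$. So it is satisfiable with probability $p(n',\gamma^{-2/3}t)$. By~\eqref{eq:Russo}, the two claims of the proposition follow, respectively, from
\begin{equation}\label{eq:goal}
\int H_s\dd\dot\mu_s=O(\delta^4)\qquad\text{and}\qquad H_0=O(\delta^2)\;.
\end{equation}

From now on we fix $s$ and drop it from $\rho_s$, $\mu_s$, $\Phi_s$ and $H_s$. All implicit constants are uniform in $s$, $n$, $n'$, $t$ and in all types. The operator $T$ and the powers $\Gamma^k$ refer to the measure $\mu$. Lemma~\ref{lem:spectral}(a) gives
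\begin{equation}\label{eq:eigen}
Tf=\rho f\;,\quad\int\bar f(x)\Gamma(x,y)\dd\mu(x)=\rho\bar f(y)\;,\quad\int f\bar f\dd\mu=\rho\;,\quad\int f^2\bar f\dd\mu=\int f\bar f^2\dd\mu=\rho\gamma_s\;.
\end{equation}
Consider the projection $\Pi g=\rho^{-1}f\int\bar fg\dd\mu$, and put $z=\rho(1-s)$. We have $T=\rho\Pi+zD$ and $\Pi D=D\Pi=0$. Hence $T^k=\rho^k\Pi+z^kD^k$ for $k\ge1$, and $(I-zD)(I-\Pi)=(I-\Pi)(I-T)$. Since $\rho=1+O(\delta)$, Lemma~\ref{lem:spectral}(b) and~(c) yield
\begin{gather}
\|T^k\|=O(1)\quad\text{and}\quad\Gamma^k=O(1)\qquad\text{for }1\le k\le R\;,\label{eq:bounded}\\
\|(I-\Pi)g\|=O\big(\|(I-T)g\|\big)\qquad\text{for all bounded }g\;.\label{eq:gap}
\end{gather}

\subsubsection{Bounds on walks}

\begin{lem}\label{lem:arm}
The probability that $\Phi^x$ contains a walk of length $R$ which starts at the literal $x$ and repeats no variable is $O(\delta)$.
\end{lem}
\begin{proof}
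Let $w_r(x)$ be this probability for length $r$. Let $Y$ be the set of literals of $\Phi$ at which such a walk of length $r$ starts within $\Phi$. By Jensen's inequality and~\eqref{eq:Mecke},
\[
w_{r+1}(x)=1-\E\exp\Big(-\sum_{a\in Y}\frac{\Gamma(x,a)}{2n}\Big)\le1-e^{-Tw_r(x)}\;.
\]
So $w_r\le q_r$, where $q_0=1$ and $q_{r+1}=1-e^{-Tq_r}$. The functions $q_r$ are nonincreasing in $r$, and $Tq_r\ge q_{r+1}+q_{r+1}^2/2$.

Put $y_r=\rho^{-r}\int\bar fq_r\dd\mu$. Integrate the last inequality against $\bar f$ and use the Cauchy--Schwarz inequality. For $r<R$, this gives $y_r\ge y_{r+1}+cy_{r+1}^2$ with a constant $c>0$. Hence $1/y_{r+1}\ge1/y_r+c/(1+cy_0)$, and so $y_r=O(1/r)$ for $1\le r\le R$.

Let $J=\lfloor R/2\rfloor$ and $g=\frac1J\sum_{k=0}^{J-1}T^kq_J$. Since $T^kq_J\ge q_{J+k}\ge q_R$, we have $q_R\le g$. Further, $\Pi g=O(y_J)=O(\delta)$, and $(I-T)g=(q_J-T^Jq_J)/J=O(\delta)$ by~\eqref{eq:bounded}. Now~\eqref{eq:gap} gives $g=O(\delta)$.
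\end{proof}

\begin{lem}\label{lem:walks}
Fix integers $j,K\ge0$. Add to $\Phi$ two disjoint sets $X,Y$ of variables of arbitrary types, where $|X|\le K$ and $|Y|\le KR$. Let $\ell_1,\ldots,\ell_j$ be literals on distinct variables of $X$. Let $\mathcal A$ be the event that each $\ell_i$ starts a walk of positive length which ends on a variable of $X\cup Y$. Then $\Prob[\mathcal A]=O(\delta^j)$.
\end{lem}
\begin{proof}
We use induction on $j$, for all $K$ at once. The case $j=0$ is trivial. A \emph{witness} is a walk $\ell_1=a_0\to a_1\to\cdots\to a_r$, with $1\le r\le R$, such that $a_1,\ldots,a_{r-1}$ lie on distinct ordinary variables and one of the following holds:
\begin{enumerate}[label=(W\arabic*)]
\item $a_r$ lies on a variable of $X$;
\item $a_r$ lies on a variable of $Y$, or $a_r=\neg a_i$ for some $1\le i<r$;
\item $r=R$, and $a_r$ lies on a new ordinary variable.
\end{enumerate}
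If $\mathcal A$ holds, then some initial segment of a shortest walk of positive length from $\ell_1$ to $X\cup Y$ is a witness.

The arcs of a witness come from distinct clauses. By~\eqref{eq:Mecke} and~\eqref{eq:bounded}, the expected number of witnesses ending at a given added literal $b$ is at most $\sum_{r\le R}\Gamma^r(\ell_1,b)/(2n)=O(\delta^2)$. The expected number with $a_r=\neg a_i$ for some $i\ge1$ is at most
\[
\frac1{2n}\sum_{i,k=1}^R\int\Gamma^i(\ell_1,y)\Gamma^k(y,\neg y)\dd\mu(y)=O(\delta)\;.
\]
Together with Lemma~\ref{lem:arm}, this shows that
\begin{equation}\label{eq:witness}
\Prob[\text{there is a witness of kind (W1)}]=O(\delta^2)\;,\qquad\Prob[\text{there is a witness}]=O(\delta)\;.
\end{equation}

Give all literals independent uniform labels from $[0,1]$, and order the witnesses lexicographically by their labels. For a potential witness $\pi$, let $Y_\pi$ be the union of $Y$ with the ordinary variables of $\pi$. Let $j(\pi)$ be the number of literals $\ell_i$ whose variables are not visited by $\pi$. Then $j(\pi)\in\{j-2,j-1\}$ for kind (W1), and $j(\pi)=j-1$ otherwise. Let $\mathcal A_\pi$ be the event that each of these $j(\pi)$ literals starts a walk of positive length ending on a variable of $X\cup Y_\pi$. Then $\mathcal A\subseteq\mathcal A_\pi$. Each such walk can be stopped when it first returns to $X\cup Y_\pi$, so $\mathcal A_\pi$ does not depend on the clauses of $\pi$. We claim that
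\[
\Prob[\mathcal A]\le\E\sum_\pi\one[\pi\text{ is the first witness}]\,\one[\mathcal A_\pi]\le O(1)\cdot\E\sum_\pi\delta^{j(\pi)}\one[\pi\text{ is the first witness}]\;.
\]
For the second inequality, use~\eqref{eq:Mecke} to turn the ordinary variables of $\pi$ into added ones. Condition on the labels of the added literals and on the presence of the clauses of $\pi$. In the remaining randomness, the event that no earlier witness is present is decreasing. The event $\mathcal A_\pi$ is increasing, and it has probability $O(\delta^{j(\pi)})$ by induction, since $|Y_\pi|\le(K+1)R$. Apply the Harris inequality, and then~\eqref{eq:Mecke} in the opposite direction. This proves the claim.

By~\eqref{eq:witness}, the right-hand side is $O(\delta^{j-2}\cdot\delta^2+\delta^{j-1}\cdot\delta)=O(\delta^j)$.
\end{proof}

\subsubsection{Adding one variable}
We denote concatenation of lists of literals by juxtaposition. Lists may have repeated entries, and a sublist is determined by a set of positions. For a formula $F$ and a list $S$, let $u(S)=1$ if $F$ is satisfiable but has no satisfying assignment making all of $S$ true. Otherwise let $u(S)=0$. Let $\hat u(S)=\sum_{S'\subseteq S}(-1)^{|S|-|S'|}u(S')$. Thus $\hat u(\emptyset)=0$, $\hat u(a)=u(a)$ and $\hat u(ab)=u(ab)-u(a)-u(b)$. Define
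\[
A(x,y)=\E[\hat u(x)\hat u(y)]\ \text{ for }F=\Phi^{xy}\;,\qquad B(x,y,z)=\E[\hat u(x)\hat u(yz)]\ \text{ for }F=\Phi^{xyz}\;.
\]
The function $A$ is symmetric, and $B$ is symmetric in its last two arguments. If the product inside either expectation is nonzero, then by Lemma~\ref{lem:unit} each of the displayed literals has a walk to the negation of one of them. So Lemma~\ref{lem:walks} gives
\begin{equation}\label{eq:apriori}
A=O(\delta^2)\;,\qquad B=O(\delta^3)\;.
\end{equation}
We write $T_i$ and $\Pi_i$ for $T$ and $\Pi$ acting on the $i$-th argument.

\begin{lem}\label{lem:cavity}
We have
\begin{align}
H(x)&=(T_1T_2A)(x,\neg x)+\tfrac12(T_1T_2T_3B)(x,\neg x,\neg x)+\tfrac12(T_1T_2T_3B)(\neg x,x,x)+O(\delta^4)\;,\label{eq:H}\\
A(x,y)&=(T_1A)(x,y)+\tfrac12(T_2T_3B)(y,x,x)+(T_1T_2B)(x,\neg x,y)+O(\delta^4)\;,\label{eq:A}\\
B&=T_iB+O(\delta^4)\qquad\text{for }i=1,2,3\;.\label{eq:B}
\end{align}
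\end{lem}
\begin{proof}
\emph{Step 1: removing the variable $x$.} Let $F$ be $\Phi$, $\Phi^y$ or $\Phi^{yz}$, and let $Z$ be the list $\emptyset$, $y$ or $yz$, respectively. Given $F$, form two lists $P,Q$. Each literal $a$ of $F$ occurs in them with independent Poisson multiplicities, of means $\Gamma(x,a)/(2n)$ and $\Gamma(\neg x,a)/(2n)$, respectively. Add the variable $x$ with the implications $x\to a$ for $a\in P$ and $\neg x\to b$ for $b\in Q$. The result $F'$ is distributed as $\Phi^x$, $\Phi^{xy}$ or $\Phi^{xyz}$.

Let $u$ refer to $F$, and $u'$ to $F'$. Considering the two values of $x$, we see that for each list $S$ of literals of $F$,
\[
u'(S)=u(PS)u(QS)-u(P)u(Q)\;,\qquad u'(xS)=u(PS)-u(P)u(Q)\;.
\]
Recall that $u$ is monotone and takes values in $\{0,1\}$. It follows that $H(x)$, $A(x,y)$, $B(x,y,z)$ and $B(y,x,z)$ are, in this order, the expectations of
\begin{align*}
\Psi_0(P,Q)&=u(P)u(Q)\;,\\
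\Psi_1(P,Q)&=u(P)\big(u(Qy)-u(Q)\big)\;,\\
\Psi_2(P,Q)&=u(P)\big(u(Qyz)-u(Qy)-u(Qz)+u(Q)\big)\;,\\
\Psi_3(P,Q)&=\big(u(Py)u(Qy)-u(P)u(Q)\big)\big(u(Pz)-u(P)-u(Pz)u(Qz)+u(P)u(Q)\big)\;.
\end{align*}

An entry $a$ of a list is \emph{idle} if there is no entry $b$, not even $a$ itself, with $a\leadsto\neg b$ in $F$. A list is \emph{tight} if it has no idle entry. A \emph{collision} is a pair of entries on the same variable. A \emph{conflict} is a walk of positive length in $F$ from an entry to the negation of an entry. Each $\Psi\in\{\Psi_0,\ldots,\Psi_3\}$ has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item Deleting from $P$ or $Q$ an entry which is idle in $PQZ$ does not change $\Psi(P,Q)$. If an entry of $Z$ is idle in $PQZ$, then $\Psi(P,Q)=0$.
\item If $\Psi(P,Q)\ne0$, then $PQZ$ has a conflict or two collisions.
\end{enumerate}
Property (P1) is immediate from Lemma~\ref{lem:unit}. For (P2), note that $\Psi\neq0$ forces $u=1$ on two sublists which share at most one entry. In the four cases, these are $(P,Q)$, $(P,Qy)$, $(P,Qyz)$ and $(Py,Qy)$. By Lemma~\ref{lem:unit}, each of the two sublists has a conflict or a collision.

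\smallskip\noindent
\emph{Step 2: the main term.} By M\"obius inversion in both lists, we can write $\Psi(P,Q)=\sum_{P'\subseteq P,\,Q'\subseteq Q}\hat\Psi(P',Q')$, where $\hat\Psi(P',Q')$ is the alternating sum of $\Psi$ over the sublists of $P'$ and $Q'$. Let $\Psi^\circ$ be the sum of those terms for which $P'Q'Z$ has at most three entries and no collision. Apply the Mecke formula first to $P,Q$, and then to the variables of $F$. This gives
\begin{equation}\label{eq:mainterm}
\E\Psi^\circ=\sum_{k+l\le3-|Z|}\frac1{k!\,l!}\int\prod_{i=1}^k\Gamma(x,a_i)\prod_{i=1}^l\Gamma(\neg x,b_i)\;\E\hat\Psi(a_1\ldots a_k,\,b_1\ldots b_l)\dd\mu^{k+l}\;,
\end{equation}
where on the right the variables $a_i$ and $b_i$ are added to $F$. From the formulae in Step~1,
\begin{gather*}
\hat\Psi_0(P,Q)=\hat u(P)\hat u(Q)\;,\qquad\hat\Psi_1(P,Q)=\hat u(P)\hat u(Qy)\;,\qquad\hat\Psi_2(P,Q)=\hat u(P)\hat u(Qyz)\;,\\
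\hat\Psi_3(\emptyset,Q)=0\;,\qquad\hat\Psi_3(a,\emptyset)=\hat u(y)\hat u(az)\;.
\end{gather*}
Substituting these in~\eqref{eq:mainterm}, we obtain exactly the main terms of~\eqref{eq:H}, of~\eqref{eq:A}, and of~\eqref{eq:B} for $i=1,2$. The case $i=3$ follows by symmetry.

\smallskip\noindent
\emph{Step 3: the error term.} It remains to prove that $\E|\Psi-\Psi^\circ|=O(\delta^4)$. Call a sublist of $PQZ$ with at most five entries \emph{bad} if
\begin{enumerate}[label=(B\arabic*)]
\item it is tight, has no collision, and has four or five entries; or
\item it has a collision and a conflict; or
\item it has two collisions.
\end{enumerate}
Suppose that $\Psi\ne\Psi^\circ$, so that some omitted term $\hat\Psi(P',Q')$ is nonzero. If $P'Q'Z$ has a collision, then (P2), applied to sublists of $P',Q'$ on which $\Psi$ is nonzero, yields a sublist as in (B2) or (B3). Otherwise $P'Q'Z$ has at least four entries, and it is tight by (P1). Starting from the empty list, repeatedly insert a new entry $a$, together with an entry $b$ such that $a\leadsto\neg b$. Each step keeps the list tight and adds one or two entries, so we arrive at a sublist as in (B1). Consequently,
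\[
|\Psi-\Psi^\circ|\le O\big((1+|P|+|Q|)^3\big)\cdot\one[\text{there is a bad sublist}]\;.
\]

Let $N$ be the number of variables of $F$. Given $F$, the number $|P|+|Q|$ is Poisson with mean $O(N/n)$. Hence, for a large constant $K$, the event $N>Kn$ makes an exponentially small contribution. On the event $N\le Kn$, bound the indicator by the number of bad sublists, and apply the Mecke formula to $P$ and $Q$. Each selected entry of $P$ or $Q$ becomes a sum over the literals of $F$ with weights $O(1/n)$. Whether the selected sublist is bad depends only on $F$, and the cubic factor has conditional expectation $O(1)$.

Now drop the restriction on $N$. Split the sums into a bounded number of cases, according to which selected entries share a variable with each other or with $Z$, and apply~\eqref{eq:Mecke}. An entry on a new ordinary variable contributes a factor $O(1)$, and this variable becomes added. An entry on a variable of $Z$ or of an earlier entry contributes $O(1/n)=O(\delta^3)$. The total is therefore
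\begin{itemize}
\item $O(\delta^4)$ for (B1), by Lemma~\ref{lem:walks} with $j=4$;
\item $O(\delta^3\cdot\delta)$ for (B2), by Lemma~\ref{lem:walks} with $j=1$;
\item $O(\delta^6)$ for (B3).\qedhere
\end{itemize}
\end{proof}

\subsubsection{Putting it together}
Define numbers $\alpha$ and $\beta$ by $\Pi_1\Pi_2A=\alpha f\otimes f$ and $\Pi_1\Pi_2\Pi_3B=\beta f\otimes f\otimes f$. By~\eqref{eq:apriori}, we have $\alpha=O(\delta^2)$ and $\beta=O(\delta^3)$. Applying~\eqref{eq:gap} to~\eqref{eq:B} in each argument, we get
\begin{equation}\label{eq:Brank}
B=\beta f\otimes f\otimes f+O(\delta^4)\;.
\end{equation}
Since $\rho=1+O(\delta)$, equation~\eqref{eq:A} becomes
\begin{equation}\label{eq:A2}
(I-T_1)A=\beta\big(\tfrac12f^2+f\bar f\big)\otimes f+O(\delta^4)\;.
\end{equation}

We use~\eqref{eq:A2} twice. First, integrate it against $\bar f\otimes\bar f$. By~\eqref{eq:eigen}, the result is $(1-\rho)\rho^2\alpha=\frac32\rho^2\gamma_s\beta+O(\delta^4)$, that is,
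\begin{equation}\label{eq:relation}
\tfrac23(\rho-1)\alpha+\gamma_s\beta=O(\delta^4)\;.
\end{equation}
Second, apply $I-\Pi_2$ to~\eqref{eq:A2}. This annihilates the main term on the right, so~\eqref{eq:gap} gives $(I-\Pi_1)(I-\Pi_2)A=O(\delta^4)$. As $A$ is symmetric, there is a bounded function $g$ with $\int\bar fg\dd\mu=0$ such that
\[
A=\alpha f\otimes f+f\otimes g+g\otimes f+O(\delta^4)\;.
\]
Substituting this and~\eqref{eq:Brank} in~\eqref{eq:H}, we obtain
\[
H=\rho^2\alpha f\bar f+\rho\big(f\cdot\overline{Tg}+\bar f\cdot Tg\big)+\tfrac12\beta\big(f^2\bar f+f\bar f^2\big)+O(\delta^4)\;.
\]

We integrate against the signed measure $\dot\mu$, which is $\neg$-invariant and has total variation $O(1)$. The identities~\eqref{eq:eigen} hold for all $s$, and neither $f$ nor $\Gamma$ depends on $s$, so we may differentiate them. In particular,
\[
\int f\cdot\overline{Tg}\dd\dot\mu=\int\bar f\cdot Tg\dd\dot\mu=\int g(y)\Big(\int\bar f(x)\Gamma(x,y)\dd\dot\mu(x)\Big)\dd\mu(y)=\dot\rho\int\bar fg\dd\mu=0\;.
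\]
By the definition of $\rho_s$, we have $\dot\rho=\frac23(\rho-1)\dot\gamma_s/\gamma_s=O(\delta)$. Hence
\begin{align*}
\int H\dd\dot\mu&=\rho^2\alpha\dot\rho+\beta(\dot\rho\gamma_s+\rho\dot\gamma_s)+O(\delta^4)=\alpha\dot\rho+\beta\dot\gamma_s+O(\delta^4)\\
&=\frac{\dot\gamma_s}{\gamma_s}\Big(\tfrac23(\rho-1)\alpha+\gamma_s\beta\Big)+O(\delta^4)=O(\delta^4)\;,
\end{align*}
where the last step is~\eqref{eq:relation}. This is the first bound in~\eqref{eq:goal}. The second follows from~\eqref{eq:H} and~\eqref{eq:apriori}.\qed

\section{Proof of Proposition~\ref{prop:example}}\label{sec:example}
Partition $\Lambda=[0,1)$ into intervals so that for each $j\ge1$ there are $j^5$ intervals of \emph{level} $j$, each of length $m_j=c2^{-j}$. Here $c$ is the normalizing constant. For each interval $J$ of level $j$, put $W=\eps/(jm_j)$ on $(J\times\sg)^2$. Put $W=0$ elsewhere. For $p<2$ we have $\|W\|_p^p=\sum_jj^5(\eps/j)^pm_j^{2-p}<\infty$. The operator $\overrightarrow W$ is a direct sum of averaging operators, multiplied by the numbers $\eps/j$. So it is compact on each $L^q$, with spectral radius $\eps$.

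Keep only a Poisson number of variables, with mean $n/2$. This number is a.a.s.\ at most $n$, and the subformulae on distinct intervals become independent. Let $j=\lfloor\log_2n\rfloor$, so that $nm_j=\Theta(1)$. An interval of level $j$ holds exactly two variables with probability $\Theta(1)$. All four clauses on these variables are then present with probability $\Theta(j^{-4})$. Hence the probability of satisfiability is at most $(1-\Theta(j^{-4}))^{j^5}+o(1)=o(1)$.\qed

\section{Further directions}

\subsection{A formula for $\Sc$}
Our proof does not evaluate $\Sc$. In~\cite{DPR}, the limit curve is expected to be expressible through Airy-type integrals. By Theorem~\ref{thm:main}\ref{en:crit}, it would be enough to compute it for any one strongly connected critical graphon.

\subsection{Unbounded critical components}
We do not know the optimal hypothesis in Theorem~\ref{thm:main}\ref{en:crit}. For $W=f\otimes f$ with $f=\bar f\in L^2\setminus L^3$, the parameter $\gamma$ is infinite, so some condition beyond $W\in L^2$ is needed even to define the scaling. It seems plausible that $W\in L^3$ suffices.

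\end{document}
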